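\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fin}{\hfill$\Box$\medskip}
\newtheorem{definition}{Definition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\begin{center}
{\bf\Large Semilinear fractional elliptic equations with measures\\[2mm] and non-monotone absorption}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Omega\subset\R^N$ be a bounded $C^2$ domain, $\alpha\in(0,1]$, $N\ge2$, $N>2\alpha$, and let $g$ be a continuous function with $g(r)r\ge0$. We prove that the Dirichlet problem for (E) $(-\Delta)^\alpha u+g(u)=\nu$ is solvable for every Radon measure $\nu$ which integrates $\dist(\cdot,\Omega^c)^\alpha$ if and only if
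$\int_1^\infty(g(s)-g(-s))s^{-1-\frac N{N-2\alpha}}ds<\infty$.
Neither monotonicity nor a pointwise growth bound is imposed on $g$. We also determine the functions $g$ for which (E) is stable under weak convergence of bounded measures. This condition is strictly stronger, and it changes form at $\alpha=\frac12$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega$ be a bounded $C^2$ domain of $\R^N$, $N\ge2$, and let $g:\R\to\R$ be a continuous function such that
\begin{equation}\label{sign}
g(r)r\ge0,\qquad\forall r\in\R.
\end{equation}
The subject of this paper is the solvability of
\begin{equation}\label{P}
\begin{aligned}
(-\Delta)^\alpha u+g(u)&=\nu&&\text{in }\Omega,\\
u&=0&&\text{in }\Omega^c,
\end{aligned}
\end{equation}
where $\alpha\in(0,1]$ and $N>2\alpha$. We write $\rho(x)=\dist(x,\Omega^c)$, we denote by $\M(\Omega,\rho^\beta)$ the space of Radon measures with $\int_\Omega\rho^\beta d|\nu|<\infty$, and we set
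$$k=\frac N{N-2\alpha}.$$

For $\alpha=1$ and nondecreasing $g$, B\'enilan and Brezis \cite{BB} solved (\ref{P}) for every bounded measure under the assumption
\begin{equation}\label{I}
\int_1^\infty(g(s)-g(-s))s^{-1-k}ds<\infty.
\end{equation}
Weighted measures were treated by V\'eron \cite{V}. Brezis, Marcus and Ponce \cite{BMP} introduced reduced measures to describe what happens when there is no solution.

For $\alpha\in(0,1)$, Chen and V\'eron \cite[Th 1.1]{CV} proved existence and uniqueness for all $\nu\in\M(\Omega,\rho^\beta)$, $0\le\beta\le\alpha$. They assume that $g$ is nondecreasing and satisfies (\ref{I}) with $k$ replaced by
$$k_{\alpha,\beta}=\min\Big\{\frac N{N-2\alpha},\frac{N+\alpha}{N-2\alpha+\beta}\Big\}.$$
Huynh and Nguyen \cite{HN} covered a larger class of operators, and Klimsiak \cite{K1,K2} extended the theory of reduced measures to Dirichlet operators. For nondecreasing $g$ the set of solvable data is norm closed in $\M(\Omega,\rho^\alpha)$, see \cite{K2}. Together with the case $\beta=0$ of \cite{CV}, this already allows one to replace $k_{\alpha,\beta}$ by $k$ for such $g$.

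Much less is known if $g$ is not monotone. As observed in \cite{CV}, following \cite{GV,V}, existence persists when $|g|$ has a \emph{nondecreasing majorant} which satisfies the integral condition. The method of sub- and supersolutions of \cite{MP,K2} requires the supremum of $|g|$ between the two barriers to be integrable. Both hypotheses limit the height of the peaks of $g$, whereas (\ref{I}) only limits their area. We show that the area is all that matters.

Let $\G$ be the Green operator of $(-\Delta)^\alpha$ in $\Omega$. Functions on $\Omega$ are extended by zero.

\begin{definition}
Let $\nu\in\M(\Omega,\rho^\alpha)$. A weak solution of (\ref{P}) is a function $u\in L^1(\Omega)$ such that $g(u)\in L^1(\Omega,\rho^\alpha dx)$ and $u+\G[g(u)]=\G[\nu]$ a.e. in $\Omega$.
\end{definition}

This is equivalent to \cite[Def 1.1]{CV}. Indeed, the test functions used there have the form $\G[\psi]$ with $\psi$ bounded, and every H\"older continuous $\psi$ occurs \cite[Lemmas 2.1, 2.2]{CV}. The main result reads as follows.

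\begin{teo}\label{main}
Let $\Omega\subset\R^N$ $(N\ge2)$ be a bounded $C^2$ domain, $\alpha\in(0,1]$ and $N>2\alpha$. Let $g:\R\to\R$ be continuous and satisfy (\ref{sign}). The following assertions are equivalent.
\smallskip

\noindent(i) Condition (\ref{I}) holds.

\noindent(ii) Problem (\ref{P}) has a weak solution for every $\nu\in\M(\Omega,\rho^\alpha)$.

\noindent(iii) Problem (\ref{P}) has a weak solution for one positive and for one negative multiple of a Dirac mass in $\Omega$.
\smallskip

\noindent When they hold, the solutions $u_\nu$ can be chosen so that $\nu\mapsto u_\nu$ is nondecreasing and
\begin{equation}\label{bounds}
-\G[\nu_-]\le u_\nu\le\G[\nu_+]\quad\text{a.e. in }\Omega.
\end{equation}
If $g$ is nondecreasing, the solution is unique.
\end{teo}

Theorem \ref{main} contains \cite[Th 1.1]{CV}, and to our knowledge it is new for the Laplacian as well. It applies, for example, to an odd function $g$ made of peaks of area one at the nonzero integers, however fast their heights grow.

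The classical proof shows that every sequence of approximate solutions has a subsequence which converges to a solution. This is false under (\ref{I}) alone, and Theorem \ref{stab} says exactly when it is true. Set
\begin{equation}\label{ghat}
\hat g(\tau)=e^{-k\tau}\big(g(e^\tau)-g(-e^\tau)\big),\qquad\tau\ge0,
\end{equation}
so that (\ref{I}) means $\hat g\in L^1(0,\infty)$. {\it For $\alpha\ge\frac12$, problem (\ref{P}) is stable under weak convergence of bounded measures if and only if $\hat g$ is integrable and tends to $0$. For $\alpha<\frac12$, it is stable if and only if $\hat g$ has an integrable majorant which is H\"older continuous of order $1-2\alpha$.}

We therefore use particular approximate solutions, the minimizers of the energy. Comparing a minimizer $u$ with a slightly lifted function bounds $g(u)$ in terms of the primitive of $g$. To make this bound summable over all levels, we cover the set where $|u|$ is large by cubes of two kinds. The bad cubes are few. On a good cube $u$ is a perturbation of the potential of a Dirac mass, and its level sets can be controlled. The idea that a Riesz potential resembles that of a Dirac mass at most scales, with errors summed by means of a superlinear power of the mass, comes from Stolyarov's work on Maz'ya's $\Phi$-inequalities \cite{Sto}. The necessity of (\ref{I}) follows from a Pohozaev identity.

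Section 2 contains the decomposition of potentials and the estimate of their level sets. Theorem \ref{main} is proved in Section 3. In Section 4 the same estimates are applied to stability.

\section{Linear estimates}

\subsection{Preliminaries}

Set $\kappa=N-2\alpha$, so that $k\kappa=N$, and $\theta=\max\{1-2\alpha,0\}$. After multiplying $g$ and $\nu$ by a constant, we may replace $(-\Delta)^\alpha$ by its positive multiple $L$ whose fundamental solution is $K(x)=|x|^{-\kappa}$. From now on $\G$ is the Green operator of $L$ and $\E$ is its Dirichlet form. Thus $\E(v)=\E(v,v)=\int_{\R^N}\Gamma(v)dx$, where, for a suitable $c>0$,
$$\Gamma(v)(x)=c\int_{\R^N}\frac{(v(x)-v(y))^2}{|x-y|^{N+2\alpha}}dy\quad(\alpha<1),\qquad\Gamma(v)=c|\nabla v|^2\quad(\alpha=1).$$
The following inequalities are elementary:
\begin{gather}
\E(v\wedge w)+\E(v\vee w)\le\E(v)+\E(w),\label{lattice}\\
\E(\varphi\chi)\le2\E(\varphi)+2\int\varphi^2\,\Gamma(\chi)dx\quad\text{if }|\chi|\le1.\label{product}
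\end{gather}
For $\mu\in L^1\cap L^\infty(\R^N)$ and Lipschitz $\psi:\R\to\R$ we have
\begin{gather}
|\{|K*\mu|\ge t\}|\le C\big(\|\mu\|_1/t\big)^k,\label{weak}\\
\E(\psi(K*\mu))\le\|\psi'\|_\infty\|\psi'\|_1\|\mu\|_1.\label{trunc}
\end{gather}
For (\ref{weak}) see \cite[Ch V]{Ste}. For (\ref{trunc}), put $z=K*\mu$ and $\Psi(s)=\int_0^s|\psi'|$. Then $\E(\psi(z))\le\|\psi'\|_\infty\E(z,\Psi(z))=\|\psi'\|_\infty\int\Psi(z)\mu\,dx$.

We use three known properties of $\G$; see \cite[Lemma 2.1, Props 2.4, 2.6]{CV} and \cite{HN}, and \cite{V,MP} for $\alpha=1$. First, $\xi:=\G[1]$ is continuous and comparable to $\rho^\alpha$. Second, $\G$ is compact from $\M(\Omega,\rho^\alpha)$ to $L^1(\Omega)$. Third, Kato's inequality holds: if $f\in L^1(\Omega,\rho^\alpha dx)$, $w=\G[f]$ and $0\le\psi\in L^\infty(\Omega)$, then
\begin{equation}\label{kato}
\int_\Omega w_+\psi\,dx\le\int_{\{w>0\}}f\,\G[\psi]\,dx.
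\end{equation}

For $\nu\in\M(\Omega,\rho^\alpha)$ we set $\nu^{(n)}=\varrho_n*(\one_{\{\rho>2/n\}}\nu)\in C_c^\infty(\Omega)$, where $\varrho_n\ge0$ is a radial mollifier supported in $B(0,1/n)$. If $\zeta\in C(\Omega)$ and $|\zeta|\le C\rho^\alpha$, dominated convergence gives
\begin{equation}\label{moll}
\int\zeta\nu^{(n)}dx\to\int\zeta\,d\nu,\qquad\limsup_{n\to\infty}\int|\zeta\nu^{(n)}|dx\le\int|\zeta|\,d|\nu|.
\end{equation}
By compactness, $\G[\nu^{(n)}]\to\G[\nu]$ in $L^1(\Omega)$. The next two lemmas are standard.

\begin{lemma}\label{apriori}
If $u$ is a weak solution of (\ref{P}), then
\begin{equation}\label{absorb}
\int_\Omega|g(u)|\,(\xi\wedge s)\,dx\le\int_\Omega(\xi\wedge s)\,d|\nu|,\qquad\forall s>0.
\end{equation}
Moreover $u\ge0$ if $\nu\ge0$.
\end{lemma}
{\bf Proof.} Let $w_n=\G[\nu^{(n)}-g(u)]$. Along a subsequence, $w_n\to u$ in $L^1$ and a.e. The function $\xi\wedge s$ is nonnegative and $L$-superharmonic, so it is an increasing limit of potentials $\G[\psi]$ with $0\le\psi\in L^\infty$. Hence (\ref{kato}), applied to $\pm w_n$, yields
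$$\int g(u)\,{\rm sign}(w_n)(\xi\wedge s)dx\le\int|\nu^{(n)}|(\xi\wedge s)dx.$$
Since $g(0)=0$, we obtain (\ref{absorb}) from (\ref{sign}) and (\ref{moll}). If $\nu\ge0$, then (\ref{kato}) gives $\int(w_n)_-\le\int_{\{w_n<0\}}g(u)_+\xi$, which tends to $0$. \fin

\begin{lemma}\label{local}
Let $U\Subset\Omega$ and $\mu\in\M(\Omega,\rho^\alpha)$. There is a measure $\tilde\mu$ on $\R^N$, of total variation at most $C_U\int\rho^\alpha d|\mu|$, such that $\G[\mu]=K*\tilde\mu$ a.e. in $U$. If $\mu\in L^\infty$, then $\tilde\mu\in L^\infty$.
\end{lemma}
{\bf Proof.} Take an open set $V$ with $U\Subset V\Subset\Omega$ and $\zeta\in C_c^\infty(V)$ equal to $1$ on $U$. The function $h=\G[\mu]-K*(\one_V\mu)$ satisfies $Lh=0$ in $V$. By the interior estimates for $L$-harmonic functions, $h$ is smooth in $V$ and
$$\|\zeta h\|_{C^2}\le C\int_{\R^N}|h|(1+|x|)^{-N-2\alpha}dx\le C\int\rho^\alpha d|\mu|.$$
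We take $\tilde\mu=\one_V\mu+L(\zeta h)$. \fin

\subsection{Decomposition of a Riesz potential}\label{sec:dec}

In the rest of this section constants depend only on $N$ and $\alpha$. We set
$$\gamma=\frac{k-1}{4k+4},\qquad p=\frac{1+\gamma}{1-2\gamma}=\frac{5k+3}{2k+6},$$
and note that
\begin{equation}\label{expo}
1<p<\frac{k+1}2,\qquad 1+2\gamma<k,\qquad\gamma<\frac{k-1}k=\frac{2\alpha}N.
\end{equation}
Let $Q_0$ be a cube and
\begin{equation}\label{setting}
u=K*\mu,\qquad\mu\in L^1\cap L^\infty(\R^N),\quad\|\mu\|_1\le\tfrac12.
\end{equation}
Fix a probability measure $\sigma\ge|\mu|dx$ with a bounded positive density. Cubes are half-open, and $cQ$ is the concentric dilate of $Q$. For a dyadic subcube $Q$ of $Q_0$, of side $\ell_Q$, we put
$$m_Q=\sigma(3Q),\qquad z_Q=K*(\one_{3Q}\mu),\qquad h_Q=u-z_Q.$$
Then
\begin{equation}\label{far}
|h_Q|\le2^\kappa\ell_Q^{-\kappa},\qquad|\nabla h_Q|\le C\ell_Q^{-\kappa-1}\qquad\text{in }2Q.
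\end{equation}
Finally, let $T_0=2^{1+\kappa}\ell_{Q_0}^{-\kappa}$.

\begin{proposition}\label{dec}
There are two families $\mathcal B$ (bad) and $\mathcal G$ (good) of dyadic subcubes of $Q_0$, and numbers $M_Q>0$, with the following properties, in which $\lambda_Q=M_Q\ell_Q^{-\kappa}$.
\smallskip

\noindent(a) Up to a null set, $Q_0\cap\{|u|>T_0\}$ is covered by the sets
$$S_Q=Q\cap\{|u|\le\lambda_Q\}\quad(Q\in\mathcal B),\qquad S_Q=Q\cap\{|z_Q|\le\lambda_Q\}\quad(Q\in\mathcal G).$$
(b) If $Q\in\mathcal G$, then $M_Q\le1$ and $m_Q\le C_0M_Q$, and there is a unit vector $e$ such that, in $2Q$,
\begin{equation}\label{good}
3\lambda_Q\le|h_Q|\le C_0\lambda_Q,\qquad\lambda_Q\le\ell_Q\,\partial_eh_Q\le\ell_Q|\nabla h_Q|\le C_0\lambda_Q.
\end{equation}
(c) For every $t>0$,
\begin{equation}\label{sums}
\sum_{Q\in\mathcal B}M_Q^p\le C,\qquad\sum_{Q\in\mathcal G}M_Q^\gamma m_Q\le C,\qquad\sum_{Q\in\mathcal G,\ t\le\lambda_Q<2t}M_Q^{1+\gamma}\le C.
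\end{equation}
\end{proposition}
{\bf Proof.} {\it Step 1: A tree of cubes.} Let $\delta\in(0,1)$ be small. It is fixed at the end of Step 2, and until then the constants do not depend on it.

Given a dyadic cube $P\subset Q_0$, call a dyadic cube $R\subset P$ heavy if $m_R>\delta m_P$. There are finitely many heavy cubes, and $P$ is one of them. Go through them by increasing side, and select $R$ if $3R$ misses the triples of the cubes already selected. Let $Z_P$ be the set of centers of the selected cubes. Then $1\le\#Z_P\le1/\delta$, and $\dist(R,Z_P)\le3\sqrt N\ell_R$ for every heavy $R$.

The \emph{children} of $P$ are the maximal dyadic cubes $Q\subset P$ such that $\dist(Q,Z_P)\ge10N\ell_Q$. They partition $P\setminus Z_P$. They are not heavy, so $m_Q\le\delta m_P$. If $a_Q\in Z_P$ is a point nearest to $Q$, maximality gives
\begin{equation}\label{whitney}
9N\ell_Q\le\dist(x,Z_P)\le|x-a_Q|\le24N\ell_Q,\qquad\forall x\in3Q.
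\end{equation}
Hence the triples of the children overlap at most $C_N$ times, and $P$ has at most $C_N/\delta$ children of any given side.

Let $\mathcal T$ consist of $Q_0$ and all its descendants. We require $C_N\delta^\gamma\le\frac12$. Summing over the children of $P$, we get $\sum m_Q\le C_Nm_P$ and $\sum m_Q^{1+\gamma}\le\frac12m_P^{1+\gamma}$. Therefore
\begin{equation}\label{tree}
\sum_{P\in\mathcal T}m_P^{1+\gamma}\le2.
\end{equation}

\noindent{\it Step 2: Good and bad cubes.} Let $Q$ be a child of $P\in\mathcal T$, and write $\ell=\ell_Q$, $a=a_Q$. Set
\begin{gather*}
D_Q=h_Q-h_P=K*(\one_{3P\setminus3Q}\,\mu),\qquad c_Q=\int_{B(a,\ell)}\mu\,dx,\\
b_Q=\int_{3P}\min\Big\{\frac{|y-a|}\ell,\frac{\ell^\kappa}{|y-a|^\kappa}\Big\}d\sigma(y)+\min\Big\{m_P,\frac{\ell^\kappa}{\ell_P^\kappa}\Big\}.
\end{gather*}
We have $B(a,\ell)\subset3P\setminus3Q$, $|c_Q|\le m_P$ and, by (\ref{whitney}), $m_Q\le Cb_Q$. Let $x\in2Q$ and $j\in\{0,1\}$. If $y\in B(a,\ell)$, then
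$$|\nabla^jK(x-y)-\nabla^jK(x-a)|\le C|y-a|\ell^{-\kappa-1-j}.$$
If $y\notin B(a,\ell)\cup3Q$, then $|\nabla^jK(x-y)|\le C|y-a|^{-\kappa}\ell^{-j}$. Thus
\begin{equation}\label{expand}
\big|\nabla^j\big(D_Q-c_QK(\cdot-a)\big)\big|\le Cb_Q\ell^{-\kappa-j}\quad\text{in }2Q.
\end{equation}

We call $Q$ good if $|c_Q|>C_1b_Q$, where $C_1\ge1$ is a large constant, and bad otherwise. If $Q$ is good, then $b_Q<m_P$, which forces $(\ell/\ell_P)^\kappa\le b_Q$. By (\ref{far}) for $P$, estimate (\ref{expand}) then also holds with $h_Q$ in place of $D_Q$.

By (\ref{whitney}), the functions $K(\cdot-a)$, $\ell|\nabla K(\cdot-a)|$ and $\ell\,\partial_{e'}K(\cdot-a)$ are comparable to $\ell^{-\kappa}$ in $2Q$, where $e'$ is the unit vector pointing from the center of $Q$ to $a$. We can therefore fix $C_1$, $c_1\in(0,1]$ and $C_0$ so that every good cube satisfies (b), as well as $|D_Q|\le C_0\lambda_Q$ in $2Q$, with
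$$M_Q=c_1|c_Q|,\qquad e={\rm sign}(c_Q)e'.$$
We now fix $\delta$ so that also $2C_0\delta^\gamma\le1$. For a bad cube, (\ref{expand}) gives $|D_Q|\le C_2b_Q\ell^{-\kappa}$ in $Q$, and we set
$$M_Q=4C_2m_P^{-\gamma}b_Q.$$

\noindent{\it Step 3: Proof of (a).} Outside a countable set, each $x\in Q_0$ belongs to a chain $Q_0\supset Q_1\supset\cdots$ of successive children. Write $m_n=m_{Q_n}$. Since $\sigma$ has a bounded density, $K*(\one_{3Q_n}\sigma)=O(m_n^{2\alpha/N})$. Hence
$$u(x)=h_{Q_0}(x)+\sum_{n\ge1}D_{Q_n}(x),$$
and $m_{n-1}^{-\gamma}|D_{Q_n}(x)|\to0$ by (\ref{expo}). Let this sequence attain its maximum $V$ at $n$, and put $Q=Q_n$, $P=Q_{n-1}$. If $|u(x)|>T_0$, then $|h_{Q_0}(x)|\le|u(x)|/2$, so that
$$|u(x)|\le2V\sum_{j\ge0}m_j^\gamma\le4m_P^{-\gamma}|D_Q(x)|.$$
Moreover,
$$|z_Q(x)|=\Big|\sum_{j>n}D_{Q_j}(x)\Big|\le V\sum_{j\ge n}m_j^\gamma\le2\delta^\gamma|D_Q(x)|.$$
The first inequality gives $x\in S_Q$ if $Q$ is bad, and the second gives it if $Q$ is good.
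\smallskip

\noindent{\it Step 4: Proof of (c).} Consider the children of a fixed $P$. Only boundedly many have a given side. Summing geometric series, and using $\min\{m,s\}\le m^{1-\gamma}s^\gamma$, we get $\sum b_Q\le Cm_P^{1-\gamma}$. So the bad children satisfy
$$\sum M_Q^p\le\Big(\sum M_Q\Big)^p\le Cm_P^{(1-2\gamma)p}=Cm_P^{1+\gamma}.$$
For the good children $M_Q\le m_P$, whence $\sum M_Q^\gamma m_Q\le Cm_P^{1+\gamma}$. If in addition $t\le\lambda_Q<2t$, then $M_Q\le2t\ell_Q^\kappa\le2m_P$, and a geometric sum over the sides gives $\sum M_Q^{1+\gamma}\le Cm_P^{1+\gamma}$. We conclude by (\ref{tree}). \fin

\subsection{Level sets in a good cube}

For a function $\Theta$ of one variable we write
$$[\Theta]_\theta=\sup_{s\ne s'}\frac{|\Theta(s)-\Theta(s')|}{|s-s'|^\theta}.$$
When $\theta=0$ this is the oscillation of $\Theta$.

\begin{proposition}\label{level}
Let $Q\in\mathcal G$. There are finitely many numbers $\epsilon_i\in(0,\lambda_Q]$, open sets $U_i\subset2Q$ and functions $\varphi_i\in C_c^\infty(U_i)$, $0\le\varphi_i\le1$, such that
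\begin{gather}
\one_Q\le\sum_i\varphi_i\le C,\qquad\sum_i\epsilon_i\,\E(\varphi_i)\le Cm_Q,\label{L1}\\
\sum_i\frac1{\epsilon_i}\big|U_i\cap\{|u-s|\le\epsilon_i\}\big|\le C\frac{\ell_Q^N}{\lambda_Q},\qquad\forall s\in\R.\label{L2}
\end{gather}
Moreover, for every nonnegative $\Theta\in C_c(\R)$,
\begin{equation}\label{L3}
\int_Q\Theta(u/\lambda_Q)\,dx\le C\ell_Q^N\Big(\int_\R\Theta\,ds+[\Theta]_\theta\frac{m_Q}{M_Q}\Big).
\end{equation}
\end{proposition}
{\bf Proof.} We restrict $\mu$ and $\sigma$ to $3Q$, and divide lengths by $\ell_Q$, values of $u$ by $\lambda_Q$ and masses by $M_Q$. Then $Q$ is a unit cube, $\sigma$ has mass $m=m_Q/M_Q\in(0,C_0]$, and
$$u=h+z,\qquad z=K*\mu,\qquad1\le\partial_eh\le|\nabla h|\le C_0\quad\text{in }2Q.$$

\noindent{\it Case 1: $\alpha\ge\frac12$.} We use a known Lipschitz-type estimate for potentials; compare \cite{APR,Ver}. Let $\mathcal M$ be the Hardy--Littlewood maximal operator and
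$$W(x)=\mathcal M\sigma(x)+\sup_{r>0}\Big|\int_{|x-w|>r}\nabla K(x-w)\mu(w)dw\Big|.$$
Then $|2Q\cap\{W>t\}|\le Cm/t$. For $\alpha>\frac12$ this holds because $\nabla K\in L^1_{loc}$. For $\alpha=\frac12$ it is the weak type $(1,1)$ of the maximal Riesz transforms \cite[Ch II]{Ste}.

Given $x,y\in2Q$, put $r=2|x-y|$. The part of $\mu$ in $B(x,r)$ contributes at most $Cr^{2\alpha}(\mathcal M\sigma(x)+\mathcal M\sigma(y))$ to $|z(x)-z(y)|$. By Taylor's formula the rest contributes at most
$$rW(x)+Cr^2\int_{|x-w|>r}|x-w|^{-\kappa-2}d\sigma(w)\le CrW(x),$$
since $\kappa+2\le N+1$ and $\sigma$ is carried by $3Q$. Thus $|z(x)-z(y)|\le C|x-y|(W(x)+W(y))$. Consequently there is a set $E$ with $|E|\le Cm$ such that $z$ is $\frac12$-Lipschitz on $2Q\setminus E$.

If $x,y\in2Q\setminus E$ lie on a line parallel to $e$, then $|u(x)-u(y)|\ge\frac12|x-y|$. By Fubini's theorem,
$$|\{x\in2Q\setminus E:u(x)\in J\}|\le C|J|\quad\text{for every interval }J.$$
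This implies (\ref{L3}). It also implies (\ref{L1}) and (\ref{L2}), with a single cut-off function $\varphi_1$ and $\epsilon_1=\min\{m,1\}$.
\smallskip

\noindent{\it Case 2: $\alpha<\frac12$.} Put $d=\kappa+1=N+\theta$ and $c_0=\theta/(4\kappa d)$.

\noindent{\it Step 1: A variable scale.} For $w\in\R^N$ and $R>0$ let
$$q(w,R)=\min\Big\{1,\frac{\sigma(B(w,R))}{c_0R^d}\Big\},\qquad r(x)=\sup_{w,R}\big(R\,q(w,R)^{2/\theta}-|x-w|\big).$$
The function $r$ is $1$-Lipschitz and $0<r\le(m/c_0)^{1/d}\le C$. Taking $w=x$, we find
\begin{equation}\label{decay}
\sigma(B(x,R))\le c_0R^d\big(r(x)/R\big)^{\theta/2},\qquad\forall R>r(x).
\end{equation}
We claim that
\begin{equation}\label{rint}
\int_{\R^N}r^\theta dx\le Cm.
\end{equation}
Each $x$ lies in a ball $B(w,R)$ such that $r(x)\le2R\,q(w,R)^{2/\theta}$. Let $n\ge0$ satisfy $2^{-n-1}<q(w,R)\le2^{-n}$. Then
$$r(x)^\theta\le C4^{-n}R^\theta,\qquad R^d\le C2^n\sigma(B(w,R)).$$
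For fixed $n$ these balls have bounded radii. Vitali's lemma selects disjoint ones $B_{n,j}$, of radii $R_{n,j}$, such that each of the balls lies in some $5B_{n,j}$ and has radius at most $2R_{n,j}$. Hence
$$r^\theta\le C\sum_{n,j}4^{-n}R_{n,j}^\theta\one_{5B_{n,j}},\qquad\sum_jR_{n,j}^{N+\theta}\le C2^nm,$$
and (\ref{rint}) follows.

Now define
$$\bar z(x)=\int\max\{|x-w|,r(x)\}^{-\kappa}\mu(w)dw,\qquad\bar u=h+\bar z.$$
The maximum is $1$-Lipschitz in $x$. So (\ref{decay}) gives, a.e.,
$$|\nabla\bar z(x)|\le\kappa\int\max\{|x-w|,r(x)\}^{-d}d\sigma(w)=\kappa d\int_{r(x)}^\infty\frac{\sigma(B(x,R))}{R^{d+1}}dR\le\frac12.$$
Thus, in $\overline{2Q}$, the function $\bar u$ is $(C_0+1)$-Lipschitz and increases at rate at least $\frac12$ in the direction $e$. Moreover
\begin{equation}\label{near}
|u(x)-\bar u(x)|\le\int_{B(x,r(x))}K(x-w)d\sigma(w).
\end{equation}

\noindent{\it Step 2: The covering.} Fix a constant $c_2>0$ such that $c_2r\le\frac18$ and $24(3C_0+4)c_2\le1$. By Vitali's lemma, $Q$ is covered by finitely many balls $B_i=B(x_i,\epsilon_i)$, with
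$$x_i\in\overline Q,\qquad r_i=r(x_i),\qquad\epsilon_i=c_2r_i,$$
such that the balls $\frac15B_i$ are disjoint. Let $U_i=2B_i$, and let $\varphi_i$ be a rescaled copy of a fixed cut-off function, equal to $1$ on $B_i$. We have $\frac12r_i\le r\le\frac32r_i$ in $U_i$, so the $U_i$ have bounded overlap. By (\ref{rint}),
\begin{equation}\label{cost}
\sum_i\epsilon_i\E(\varphi_i)+\sum_i\epsilon_i^\theta|U_i|\le C\sum_i\epsilon_i^d\le Cm.
\end{equation}
This proves (\ref{L1}).
\smallskip

\noindent{\it Step 3: Proof of (\ref{L2}) and (\ref{L3}).} Fix $s$ and set
$$V_i=U_i\cap\{|u-s|\le\epsilon_i\},\qquad\Phi=\sum_ir_i^{-N-1}|V_i|\,\one_{\frac15B_i}.$$
The sum in (\ref{L2}) is a constant multiple of $\int\Phi\,dx$. It is therefore enough to bound the integral of $\Phi$ on each segment obtained by intersecting $\overline{2Q}$ with a line parallel to $e$.

Let $y$ minimize $|\bar u-s|$ on such a segment. Let $x\in\frac15B_i$ be a point of the segment and $R=|x-y|$. Then $|\bar u(x)-s|\ge R/2$. If $R\le r(y)/2$, then $r_i\ge r(y)/3$ and
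$$\Phi(x)\le C/r_i\le C/r(y).$$
If $R>r(y)/2$, then $r_i\le6R$, and in $V_i$ we have
$$|u-\bar u|\ge R/2-(3C_0+4)\epsilon_i\ge R/4.$$
By (\ref{near}) and (\ref{weak}), $|V_i|\le C(\sigma_i/R)^k$, where $\sigma_i=\sigma(B(x_i,2r_i))$. Since $B(x_i,2r_i)\subset B(y,14R)$, estimate (\ref{decay}) at $x_i$ and at $y$ gives
$$\sigma_i\le Cr_i^d,\qquad\sigma_i\le CR^d(r(y)/R)^{\theta/2}.$$
Using these bounds in turn, together with $dk=N+k$, we obtain
$$\Phi(x)\le C\sigma_i^{\frac{k-1}d}R^{-k}\le\frac CR\Big(\frac{r(y)}R\Big)^{\frac{\theta(k-1)}{2d}}.$$
The two bounds on $\Phi$ show that its integral over the segment is at most $C$. This proves (\ref{L2}).

Finally, for $x\in U_i$,
$$\Theta(u(x))\le\frac1{2\epsilon_i}\int_{|s-u(x)|\le\epsilon_i}\Theta(s)ds+[\Theta]_\theta\,\epsilon_i^\theta.$$
We integrate over $U_i$ and sum over $i$. Then (\ref{L3}) follows from (\ref{L2}) and (\ref{cost}). \fin

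\section{Proof of Theorem \ref{main}}

We first estimate the absorption term of a minimizer. Set
$$F(t)=\int_0^tg(s)ds\ge0,\qquad A(t)=t^{-1-k}\int_{-t}^t|g(s)|ds,\qquad\omega(T)=\int_T^\infty A(t)\frac{dt}t.$$
By Fubini's theorem, (\ref{I}) is equivalent to $\omega(1)<\infty$, and then $\omega(T)\to0$ as $T\to\infty$. Since $A(t)\le2^{1+k}A(t')$ for $t\le t'\le2t$,
\begin{equation}\label{dyad}
\sum_{j\ge0}A(2^jT)\le C\omega(T).
\end{equation}

\begin{proposition}\label{key}
Let $g$ be continuous and satisfy (\ref{sign}). Let $Q_0$, $u$ and $T_0$ be as in Section \ref{sec:dec}. Assume that
\begin{equation}\label{min}
\int g(u)\phi\,dx\le\frac12\E(\phi)+\int\big(F(u+\phi)-F(u)\big)dx
\end{equation}
for every bounded $\phi\in H^\alpha(\R^N)$ supported in $2Q_0$. If $T\ge T_0$ and $\omega(T)\le1$, then
$$\int_{Q_0\cap\{|u|>T\}}|g(u)|dx\le C(N,\alpha)\,\omega(T)^{1/2}.$$
\end{proposition}
{\bf Proof.} Write $\omega=\omega(T)$. We may assume $\omega>0$, since otherwise $g\equiv0$. We use the covering of Proposition \ref{dec}.
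\smallskip

\noindent{\it Step 1: Bad cubes.} For $M\in2^{\mathbb Z}$, let $\mathcal B_M$ be the set of bad cubes with $M\le M_Q<2M$. By (\ref{sums}), $\#\mathcal B_M\le CM^{-p}$, and only values $M\le C$ occur. Fix $M$. For $j\ge0$ and $t=2^jT$ put
$$\mathcal B_{M,j}=\{Q\in\mathcal B_M:\lambda_Q>t\},\qquad v_j=\sum_{Q\in\mathcal B_{M,j}}(t\ell_Q^\kappa)^k.$$
For $Q\in\mathcal B_{M,j}$ we have $t\ell_Q^\kappa<2M$. Summing first in $j$, we get $\sum_jv_j\le CM^{k-p}$.

Let $I_j$ be the integral of $|g(u)|$ over $\{t<|u|\le2t\}\cap\bigcup_{Q\in\mathcal B_M}S_Q$. Only the cubes of $\mathcal B_{M,j}$ contribute to this set. For each of them take a standard cut-off function, equal to $1$ on $Q$ and supported in $2Q$, and let $\varphi$ be the maximum of these functions. By (\ref{lattice}),
$$\E(\varphi)\le C\sum_{Q\in\mathcal B_{M,j}}\ell_Q^\kappa\le CM^{1-p}/t.$$
Fix a Lipschitz function $\psi$ with $\one_{[1,2]}\le\psi\le\one_{[1/2,3]}$. For $\eta\in(0,1]$ let
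$$\phi_\pm=\pm\eta t\,\varphi\,\psi(\pm u/t).$$
Then $g(u)\phi_\pm\ge0$, and $\E(\phi_\pm)\le C\eta^2tM^{1-p}$ by (\ref{product}) and (\ref{trunc}). Where $\phi_\pm\ne0$ we have $|u+\phi_\pm|\le4t$, and this set has measure at most $Ct^{-k}v_j$. Hence (\ref{min}), divided by $\eta t$, gives
$$I_j\le C\eta M^{1-p}+C\eta^{-1}A(4t)v_j.$$
Optimizing in $\eta\in(0,1]$, we get $I_j\le C(M^{1-p}A(4t)v_j)^{1/2}+CA(4t)v_j$. By the Cauchy--Schwarz inequality and (\ref{dyad}),
$$\sum_jI_j\le C\big(M^{1+k-2p}\omega\big)^{1/2}+CM^{k-p}\omega.$$
Both exponents of $M$ are positive by (\ref{expo}). Summing over $M$, we see that the bad cubes contribute at most $C\omega^{1/2}$.
\smallskip

\noindent{\it Step 2: Good cubes.} Let $Q\in\mathcal G$, $\lambda=\lambda_Q$ and $t_Q=(C_0+3)\lambda$. By (\ref{good}), $h_Q$ has constant sign in $2Q$. We assume that it is positive, the other case being symmetric. Let
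$$\chi=\min\{1,(2-|z_Q|/\lambda)_+\}.$$
Then $\chi=1$ on $S_Q$, and $\E(\chi)\le2m_Q/\lambda$ by (\ref{trunc}).

With $\epsilon_i$, $\varphi_i$ from Proposition \ref{level} and $\eta\in(0,1]$, set $\phi_i=\eta\epsilon_i\varphi_i\chi$. Where $\phi_i>0$ we have $0<u\le u+\phi_i\le t_Q$. Therefore (\ref{min}), (\ref{product}) and Fubini's theorem yield
\begin{align*}
\int_{S_Q}g(u)\varphi_i\,dx\le{}&\eta\epsilon_i\Big(\E(\varphi_i)+\int\varphi_i^2\,\Gamma(\chi)dx\Big)\\
&+\frac1{\eta\epsilon_i}\int_0^{t_Q}g(s)\big|U_i\cap\{|u-s|\le\epsilon_i\}\big|ds.
\end{align*}
We sum over $i$, using (\ref{L1}), (\ref{L2}), $\epsilon_i\le\lambda$ and $\ell_Q^N\lambda^k=M_Q^k$. This gives
$$\int_{S_Q}|g(u)|dx\le C\eta\,m_Q+C\eta^{-1}M_Q^kA(t_Q).$$
Choose $\eta=\omega^{1/2}M_Q^\gamma$. The set $S_Q$ meets $\{|u|>T\}$ only if $t_Q>T$. We group these cubes according to $2^jT\le t_Q<2^{j+1}T$. Since $k-\gamma>1+\gamma$, (\ref{sums}) and (\ref{dyad}) bound their total contribution by
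$$C\omega^{1/2}+C\omega^{-1/2}\sum_{j\ge0}A(2^{j+1}T)\le C\omega^{1/2}.$$
The proposition follows. \fin

\noindent{\bf Proof of Theorem \ref{main}.} If $g$ is nondecreasing, uniqueness follows as in \cite{CV}, by applying (\ref{kato}) to the difference of two solutions. Clearly (ii) implies (iii).
\smallskip

\noindent{\it Step 1: Minimizers.} This step does not use (\ref{I}). Let $\nu\in\M(\Omega,\rho^\alpha)$. On the space of functions of $H^\alpha(\R^N)$ which vanish a.e. in $\Omega^c$, consider
$$J_n^\nu(v)=\frac12\E(v)+\int_\Omega F(v)dx-\int_\Omega\nu^{(n)}v\,dx.$$
Since $F\ge0$ is continuous, the set of minimizers is nonempty and compact in $L^2(\Omega)$. Let $u_n=u_n[\nu]$ be a minimizer whose integral is largest.

Put $w=\G[(\nu_+)^{(n)}]\ge0$ and $\phi=(u_n-w)_+$. As $F$ is nondecreasing on $[0,\infty)$,
$$0\ge J_n^\nu(u_n)-J_n^\nu(u_n-\phi)\ge\E(u_n-w,\phi)-\tfrac12\E(\phi)\ge\tfrac12\E(\phi).$$
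So $\phi=0$. Together with the symmetric argument, this gives
\begin{equation}\label{boundsn}
-\G[(\nu_-)^{(n)}]\le u_n\le\G[(\nu_+)^{(n)}].
\end{equation}
In particular $u_n$ is bounded, and the Euler--Lagrange equation shows that it solves (\ref{P}) with datum $\nu^{(n)}$. Inserting this equation into $J_n^\nu(u_n+\phi)\ge J_n^\nu(u_n)$, we find that $u_n$ satisfies (\ref{min}) for all bounded $\phi\in H^\alpha(\R^N)$ supported in $\Omega$.

Let $\nu\le\nu'$ and $u_n'=u_n[\nu']$. By (\ref{lattice}),
$$J_n^\nu(u_n\wedge u_n')+J_n^{\nu'}(u_n\vee u_n')\le J_n^\nu(u_n)+J_n^{\nu'}(u_n').$$
Thus $u_n\vee u_n'$ minimizes $J_n^{\nu'}$, and the choice of $u_n'$ forces
\begin{equation}\label{monon}
u_n[\nu]\le u_n[\nu'].
\end{equation}

\noindent{\it Step 2: (i) implies (ii).} By (\ref{absorb}) and (\ref{moll}), $\{g(u_n)\}$ is bounded in $L^1(\Omega,\rho^\alpha dx)$. Hence $\{u_n\}$ is relatively compact in $L^1(\Omega)$. The same estimates give
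\begin{equation}\label{tight}
\lim_{s\to0}\,\limsup_{n\to\infty}\int_{\{\xi<s\}}|g(u_n)|\,\xi\,dx=0.
\end{equation}

Let $Q_0$ be a cube with $2Q_0\Subset\Omega$. By Lemma \ref{local} there is $\Lambda\ge1$, independent of $n$, such that $u_n/\Lambda$ coincides in $2Q_0$ with a potential of the form (\ref{setting}). This potential satisfies (\ref{min}) for the nonlinearity $g(\Lambda\,\cdot)/\Lambda$, for which (\ref{I}) still holds. By Proposition \ref{key},
\begin{equation}\label{ui}
\lim_{T\to\infty}\,\sup_n\int_{Q_0\cap\{|u_n|>T\}}|g(u_n)|dx=0.
\end{equation}
Since $g$ is bounded on $[-T,T]$, the sequence $\{g(u_n)\}$ is uniformly integrable on compact subsets of $\Omega$. If a subsequence of $\{u_n\}$ converges to $u$ in $L^1(\Omega)$ and a.e., then Vitali's convergence theorem and (\ref{tight}) show that $g(u_n)\to g(u)$ in $L^1(\Omega,\rho^\alpha dx)$ along it. So every cluster point of $\{u_n\}$ is a weak solution of (\ref{P}).

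Fix a free ultrafilter on $\mathbb N$, the same for all $\nu$, and let $u_\nu$ be the limit of $u_n[\nu]$ along it in $L^1(\Omega)$. Then (\ref{boundsn}) gives (\ref{bounds}), and (\ref{monon}) shows that $\nu\mapsto u_\nu$ is nondecreasing.
\smallskip

\noindent{\it Step 3: (iii) implies (i).} By symmetry, translation and rescaling of $u$, it is enough to show the following: if $0\in\Omega$ and $u$ is a weak solution with $\nu=\delta_0$, then
\begin{equation}\label{goal}
\int_1^\infty F(t)t^{-2-k}dt<\infty.
\end{equation}
By Lemma \ref{apriori}, $u\ge0$. Hence $f:=g(u)\ge0$ and $u\le K$. So $f$ is bounded outside every neighborhood of $0$, and $f\in L^1(\R^N)$. Put $h=u+K*f$. The function $h-K$ is $L$-harmonic in $\Omega$, hence smooth there. Fix a ball $B\Subset\Omega$ centered at $0$ and a positive number $T>\sup_{B\setminus\frac12B}h$.

As $g$ is only continuous, we first pass to a smooth problem. Let $\tilde g\in C_c^\infty(T,\infty)$ satisfy $0\le\tilde g\le g$, and let $\Lambda>\|\tilde g'\|_\infty$. The map
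$$v\mapsto(L+\Lambda)^{-1}\big(\one_B\,\tilde g(h-v)+\Lambda v\big),$$
with the resolvent taken in $\R^N$, preserves order. It sends $0$ to a nonnegative function. It sends $K*f$ to a function at most equal to $K*f$, because $\one_B\,\tilde g(u)\le f$. So the iterates of $0$ increase to a function $v$ such that
$$0\le v\le K*f,\qquad Lv=\tilde f:=\one_B\,\tilde g(w),\qquad w:=h-v.$$
Since $v$ vanishes at infinity, $v=K*\tilde f$. Comparing $K*\tilde f$ with $K*f$ as $|x|\to\infty$, we get $\|\tilde f\|_1\le\|f\|_1$.

We have $u\le w\le h$. The function $v$ is bounded, so $w(x)\to\infty$ as $x\to0$. Thus $\tilde f$ has compact support in $B\setminus\{0\}$, and the usual bootstrap in H\"older spaces shows that $v$ and $\tilde f$ are smooth.

Let $\tilde F(t)=\int_0^t\tilde g$ and $X(x)=|x|^\kappa x$. The function $\tilde F(w)$ is constant near $0$ and vanishes near $\partial B$. An integration by parts gives
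$$(N+\kappa)\int_B\tilde F(w)|x|^\kappa dx=-\int_B\tilde f\,X\cdot\nabla h\,dx+\int_B\tilde f\,X\cdot\nabla v\,dx.$$
Here $X\cdot\nabla h$ is bounded in $B$. In the last integral we approximate $K$ by $(|x|^2+\epsilon)^{-\kappa/2}$ and symmetrize, to get
$$\int_B\tilde f\,X\cdot\nabla v\,dx=-\frac\kappa2\iint\tilde f(x)\tilde f(y)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^{\kappa+2}}dxdy.$$
This is nonpositive, because $X$ is the gradient of a convex function. As $\tilde F$ is nondecreasing, we conclude that $\int_B\tilde F(u)|x|^\kappa dx\le C\|f\|_1$, with $C$ independent of $\tilde g$. Letting $\tilde g$ increase to $g\one_{(T,\infty)}$, we obtain
\begin{equation}\label{poho}
\int_BF(u)|x|^\kappa dx<\infty.
\end{equation}

Finally, as $r\to0$,
$$r^{\kappa-N}\int_{r<|x|<2r}K*f\,dx\le C\int\min\{1,r^\kappa|y|^{-\kappa}\}f(y)dy\to0.$$
Since $u=K-K*f+O(1)$ in $B$, for small $r$ we have $u\ge\frac12(2r)^{-\kappa}$ on at least half of the annulus $\{r<|x|<2r\}$. By (\ref{poho}),
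$$\int_0^1F\big(\tfrac12(2r)^{-\kappa}\big)r^{N+\kappa}\frac{dr}r<\infty,$$
which is (\ref{goal}). \fin

\section{Application to weak stability}

Fix $\beta\in[0,\alpha)$. We call problem (\ref{P}) \emph{stable} if it has the following property. Let $\{\nu_n\}$ be bounded in $\M(\Omega,\rho^\beta)$ and converge to $\nu$ in the duality with $C_c(\Omega)$, and let $u_n$ be any weak solution with datum $\nu_n$. Then every cluster point of $\{u_n\}$ in $L^1(\Omega)$ is a weak solution with datum $\nu$.

Cluster points always exist, by Lemma \ref{apriori} and the compactness of $\G$. We do not treat $\beta=\alpha$, where mass may concentrate on $\partial\Omega$. A sufficient condition for stability, for nondecreasing $g$, is given in \cite[Cor 3.1]{CV}.

\begin{teo}\label{stab}
Let $\Omega$, $\alpha$ and $g$ be as in Theorem \ref{main}, and let $\hat g$ be defined by (\ref{ghat}).
\smallskip

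\noindent(i) If $\alpha\ge\frac12$, problem (\ref{P}) is stable if and only if $\hat g\in L^1(0,\infty)$ and $\hat g(\tau)\to0$ as $\tau\to\infty$.

\noindent(ii) If $\alpha<\frac12$, problem (\ref{P}) is stable if and only if $\hat g\le\Theta$ for some $\Theta\in L^1(0,\infty)$ with $[\Theta]_{1-2\alpha}<\infty$.
\end{teo}

The proof uses a lemma on H\"older majorants.

\begin{lemma}\label{holder}
Let $\theta\in(0,1)$ and let $f:[0,\infty)\to[0,\infty)$ be bounded. There are disjoint intervals $J_i=[\tau_i-r_i,\tau_i+r_i]$, with $r_i^\theta=f(\tau_i)>0$, such that the following are equivalent.
\smallskip

\noindent(a) $f$ has an integrable majorant $\Theta$ with $[\Theta]_\theta<\infty$.

\noindent(b) $\sum_ir_i^{1+\theta}<\infty$.

\noindent(c) For every $\eta>0$, $f$ has an integrable majorant $\Theta$ with $[\Theta]_\theta\le\eta$.
\end{lemma}
{\bf Proof.} By Vitali's lemma we can choose the $J_i$ so that every $\tau$ with $f(\tau)>0$ lies in some $3J_i$ with $f(\tau)\le2r_i^\theta$. If (a) holds, then $\Theta\ge r_i^\theta/2$ on $[\tau_i,\tau_i+cr_i]$ for a fixed $c\in(0,1]$, which gives (b). If (b) holds, then
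$$\Theta=\sup_i\big(2r_i^\theta-\eta\dist(\cdot,3J_i)^\theta\big)_+$$
satisfies (c). Clearly (c) implies (a). \fin

\noindent{\bf Proof of Theorem \ref{stab}.} {\it Step 1: Sufficiency.} Let $Q_0$ be a cube. We claim that
\begin{equation}\label{ui2}
\int_{Q_0\cap\{|u|>T\}}|g(u)|dx\to0\quad\text{as }T\to\infty,
\end{equation}
uniformly over all $u$ of the form (\ref{setting}).

Let $\eta>0$. There are $\tau_0$ and a continuous integrable majorant $\Theta$ of $\hat g$ such that $\Theta\le\eta$ and $[\Theta]_\theta\le\eta$ on $[\tau_0,\infty)$. If $\alpha\ge\frac12$, take $\Theta=\hat g$. If $\alpha<\frac12$, use Lemma \ref{holder} and the fact that an integrable H\"older function tends to $0$. Let $T\ge\max\{T_0,(C_0+1)e^{\tau_0}\}$.

For a bad cube, $\int_{S_Q\cap\{|u|>T\}}|g(u)|dx\le\eta\lambda_Q^k\ell_Q^N=\eta M_Q^k$.

For a good cube, $2\le|u|/\lambda_Q\le C_0+1$ in $S_Q$. If $S_Q$ meets $\{|u|>T\}$, then $\lambda_Q\ge T/(C_0+1)\ge e^{\tau_0}$. We apply (\ref{L3}) to $s\mapsto\zeta(|s|)\Theta(\log(\lambda_Q|s|))$, where $0\le\zeta\in C_c^\infty(1,C_0+2)$ equals $1$ on $[2,C_0+1]$. This gives
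$$\int_{S_Q}|g(u)|dx\le C\eta M_Q^{k-1}m_Q+CM_Q^k\int_{\log\lambda_Q}^{\log\lambda_Q+C}\Theta\,d\tau.$$
By (\ref{sums}) and (\ref{expo}), the integral in (\ref{ui2}) is at most $C\eta+C\int_{\log T-C}^\infty\Theta\,d\tau$ for large $T$. This proves the claim. By mollification and Fatou's lemma, it extends to all measures $\mu$ of total variation at most $\frac12$.

Now let $\nu_n$ and $u_n$ be as in the definition of stability. Since $\beta<\alpha$, we have $\G[\nu_n]\to\G[\nu]$ in $L^1(\Omega)$ and $\int(\xi\wedge s)d|\nu_n|\le Cs^{1-\beta/\alpha}$. By (\ref{absorb}), $\{g(u_n)\}$ is bounded in $L^1(\Omega,\rho^\alpha dx)$ and (\ref{tight}) holds. The hypothesis on $g$ is inherited by $g(\Lambda\,\cdot)$ for $\Lambda\ge1$, so Lemma \ref{local} and (\ref{ui2}) give (\ref{ui}). We conclude as in Step 2 of the proof of Theorem \ref{main}.
\smallskip

\noindent{\it Step 2: Necessity.} Assume that (\ref{P}) is stable and that $0\in\Omega$. For $\nu=\pm\delta_0$, the minimizers $u_n[\nu]$ have a cluster point, which is a weak solution. By Theorem \ref{main}, $\hat g\in L^1(0,\infty)$. For the remaining conditions it suffices, by symmetry, to consider $f(\tau)=e^{-k\tau}g(e^\tau)$ instead of $\hat g$.

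There is no sequence of bounded functions $u_n\ge0$, with supports shrinking to $\{0\}$, such that
\begin{equation}\label{bubble}
\|Lu_n\|_{L^1(\R^N)}\le C,\qquad\int g(u_n)dx\ge c>0.
\end{equation}
Indeed, replacing $u_n(x)$ by $u_n(b_nx)$ with suitable $b_n\ge1$, we may assume that $\int g(u_n)dx=c$. By (\ref{weak}), $u_n=K*Lu_n\to0$ in $L^1$. The data $\nu_n=Lu_n+g(u_n)$ are then bounded in $L^1(\Omega)$ and converge to $c\delta_0$. But $0$ is not a solution with this datum, which contradicts stability.

Fix $\varphi\in C_c^\infty(B(0,2))$ with $0\le\varphi\le1$ and $\varphi=1$ in $B(0,1)$. If $g(s_n)\ge cs_n^k$ for some $s_n\to\infty$, then $u_n(x)=s_n\varphi(s_n^{1/\kappa}x)$ satisfies (\ref{bubble}). Hence $f(\tau)\to0$ as $\tau\to\infty$, and (i) is proved.

Let $\alpha<\frac12$, let $J_i$ be the intervals of Lemma \ref{holder} for $f$, and suppose that $\sum r_i^{1+\theta}=\infty$. The $J_i$ are disjoint and $f$ tends to $0$. So for large $n$ there is a finite set $I_n$ of indices such that
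$$J_i\subset(n,\infty)\quad(i\in I_n),\qquad1\le\sum_{i\in I_n}r_i^{1+\theta}\le2.$$
Consider the disjoint shells $Y_i=\{x:\log K(x)\in J_i\}$, and set
$$v_n(x)=K(x)\big(\varphi(e^{n/\kappa}x)-\varphi(R_nx)\big),\qquad\psi_i=(e^{\tau_i}-K)\one_{Y_i}.$$
We take $R_n$ so large that $v_n\ge0$ and $v_n=K$ on $Y_i$ for $i\in I_n$. Since $L(K\varphi)$ is a finite measure, scaling shows that $\|Lv_n\|_1\le C$.

The same scaling reduces the estimate of $\|L\psi_i\|_1$ to the case $\tau_i=0$. Then $\psi_i$ has $L^1$ norm at most $Cr_i^2$ and total variation at most $Cr_i$. Since $2\alpha<1$,
$$\|L\psi_i\|_1\le C\int_{\R^N}\frac{\min\{r_i|y|,r_i^2\}}{|y|^{N+2\alpha}}dy\le Cr_i^{1+\theta}.$$
The function $u_n=v_n+\sum_{i\in I_n}\psi_i$ is nonnegative and equals $e^{\tau_i}$ on $Y_i$ for $i\in I_n$. As $|Y_i|\ge cr_ie^{-k\tau_i}$,
$$\int g(u_n)dx\ge c\sum_{i\in I_n}r_if(\tau_i)=c\sum_{i\in I_n}r_i^{1+\theta}\ge c.$$
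Thus $\{u_n\}$ satisfies (\ref{bubble}), which is impossible. Hence $\sum r_i^{1+\theta}<\infty$, and Lemma \ref{holder} completes the proof of (ii). \fin

\end{document}
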